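\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\berr}{\operatorname{berr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\diag}{\operatorname{diag}}

\title{Split-preconditioned GMRES that is backward stable at every step,\\ without conditioning assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an implementation of split-preconditioned GMRES in four precisions for which every computed iterate is exactly the GMRES iterate of a nearby matrix, nearby preconditioners, and a nearby right-hand side. For preconditioners given by triangular factors, no assumption on any condition number is needed. Step $k$ costs one product with the matrix, one pass over the factors, and $O(nk\log n)$ further operations. The precisions used for the preconditioners perturb only the preconditioners, and so do not limit the attainable backward error. For preconditioners available only through a backward stable solver, the same conclusion holds under a conditioning assumption. As an application, we bound the number of iterations needed to reach a working precision backward error when LU factors are both computed and applied in low precision.
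\end{abstract}

\section{Introduction}

Let $A\in\R^{n\times n}$ and $b\in\R^n$ be nonzero. We study the solution of
\begin{equation}\label{eq:system}
Ax=b
\end{equation}
by GMRES \cite{SS86} with a nonsingular preconditioner $M=M_LM_R$ and a zero initial guess. In exact arithmetic, the $k$th iterate minimizes $\|M_L^{-1}(b-Ax)\|$ over
\begin{equation}\label{eq:krylov}
\K_k=\spn\{(M^{-1}A)^jM^{-1}b:\ 0\le j<k\}.
\end{equation}
When the minimizer is unique, we call it the \emph{$k$th GMRES iterate for} $(A,M_L,M_R,b)$.

On current hardware it is attractive to compute and apply $M$ in low precision. This raises two questions: how accurate can the solution be, and how many iterations are needed? Without a preconditioner, backward error analysis addresses both, because the Householder Arnoldi process is exact for a nearby matrix \cite{AF96,DGRS95}. For numerically nonsingular $A$, a small backward error is reached with Householder orthogonalization \cite{DGRS95} and with modified Gram--Schmidt \cite{PRS06}.

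With a preconditioner the answers are less complete. Arioli et al.\ \cite{ADGP07} and Arioli and Duff \cite{AD09} analyzed right-preconditioned flexible GMRES (FGMRES). Carson and Dau\v{z}ickait\.{e} \cite{CD24} extended this work to split preconditioning in four precisions, which is the setting we adopt. General frameworks followed in \cite{BHMV24,CM24}. The resulting backward error bounds grow with the condition numbers of the preconditioners or with the size of the preconditioned basis. Restarting removes such factors only under conditioning assumptions. The same is true of GMRES-based iterative refinement \cite{ABHLMV24,CH17}, whose analyses bound the number of inner iterations only by $n$ \cite{OC22}. The rates known for preconditioned normal equations \cite{EGN25} and for FGMRES with inexact preconditioning \cite{GN26} also require $A$ or $M$ to be well conditioned relative to the precision of the solves.

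The difficulty can be stated simply. Each solve with $M$ may be backward stable, $(M+\Delta_j)z_j=v_j$, but the perturbations $\Delta_j$ differ and the vectors $z_j$ may be almost linearly dependent. There is then no reason for one small perturbation of $M$ to explain all the solves, or for one small perturbation of $A$ to explain all the products $Az_j$. Orthogonalizing the $z_j$ afterwards does not restore the information they have lost.

We remove this difficulty by computing an orthonormal basis of $M^{-1}\spn\{v_1,\dots,v_k\}$ without forming the vectors $M^{-1}v_j$. The resulting method, Algorithm~\ref{alg:gmres}, is backward stable as a map from the data to the $k$th iterate, for every $k$ (Theorem~\ref{th:main}). To our knowledge this is the first such result for a preconditioned GMRES method. It has no hypothesis on the conditioning of $A$, $M_L$, $M_R$, or the preconditioned matrix. It applies to all preconditioners given by triangular factors, such as LU, incomplete LU, Cholesky, and SSOR. It also lets us prove a convergence bound in finite precision by an exact arithmetic argument (Theorem~\ref{th:rate}).

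Several ingredients have precedents. Keeping a separate orthonormal basis for each factor is the idea of Sorensen's generalized Arnoldi process \cite{Sor98} and Kressner's periodic Arnoldi process \cite{Kre06}, both relatives of the Hessenberg--triangular reduction \cite{MS73}. Carson and Ma \cite{CM24} orthogonalize the search basis to stabilize $s$-step GMRES. Our rotations are those of classical factorization updating \cite{GGMS74}. We evaluate them one Krylov vector at a time without forming the updated factor, which would be dense. Our treatment of general solvers is related to the choice of continuation vectors in \cite{BG17} and to the refinement used in \cite{BKK18}.

Section~\ref{sec:analysis} completes the description of the method, states the stability results, and discusses the precisions. Section~\ref{sec:lu} treats low precision LU factors, and Section~\ref{sec:conclusion} concludes. The stability proofs are in the appendices.

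\begin{algorithm}[t]
\caption{Split-preconditioned GMRES with orthonormal bases in four precisions}\label{alg:gmres}
\textbf{Input:} $A$, $b$, the factors of $M_L$ and $M_R$, precisions $u,u_A,u_L,u_R$\\
\textbf{Output:} approximate solutions $x_k$
\begin{algorithmic}
\State Start a Householder QR factorization with $b=\beta w_1$ \Comment{$u$}
\State Pass $w_1$ through the preimage steps of $M_L$ to get $v_1$ and $S_1$ \Comment{$u_L,u$}
\For{$k=1,2,\dots$ until $x_k$ is accurate enough}
\State Pass $v_k$ through the preimage steps of $M_R$ to get $q_k$ \Comment{$u_R,u$}
\State $a=Aq_k$ \Comment{$u_A$}
\State Append $a$ to the QR factorization to get $w_{k+1}$ and column $k$ of $H_k$ \Comment{$u$}
\If{$k=n$ or $h_{k+1,k}=0$} \Comment{terminal step}
\State Drop row $k+1$ of $H_k$, solve $H_ky_k=\beta e_1$, and \textbf{return} $x_k=Q_ky_k$ \Comment{$u$}
\EndIf
\State Pass $w_{k+1}$ through the preimage steps of $M_L$ to get $v_{k+1}$ and $S_{k+1}$ \Comment{$u_L,u$}
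\State $y_k=\arg\min_y\|S_{k+1}^{-1}(\beta e_1-H_ky)\|$, computed as in Section~\ref{sec:ls} \Comment{$u$}
\State $x_k=Q_ky_k$ \Comment{$u$}
\EndFor
\end{algorithmic}
\end{algorithm}

\section{Finite precision analysis}\label{sec:analysis}

We write $\|\cdot\|$ for the 2-norm and $\kappa(\cdot)$ for the corresponding condition number, and we mark computed quantities with a bar. The normwise backward error \cite[Theorem~7.1]{Hig02} is measured by
\[
\berr(x)=\frac{\|b-Ax\|}{\|A\|_F\|x\|+\|b\|}.
\]
We make the following assumptions.
\begin{itemize}
\item Arithmetic obeys the standard floating point model, without overflow or underflow.
\item The working unit roundoff is $u$. Products with $A$ use $u_A$, and operations with the entries of $M_L$ and $M_R$ use $u_L$ and $u_R$. We take $u\le u_A,u_L,u_R$, since any higher precision also satisfies the model with unit roundoff $u$.
\item Each of $M_L$ and $M_R$ is given as a product of nonsingular triangular matrices and permutations. We write $\|M_L\|_*$ and $\|M_R\|_*$ for the products of the Frobenius norms of their triangular factors. An empty product of factors is the identity, with $\|I\|_*=1$, and its precision is taken to be $u$.
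\end{itemize}
The constants $C$, $c_0$, and those hidden in $O(\cdot)$ depend only on the number of factors. All bounds include the higher order terms. We set
\[
\phi=nk^2\log_2(2n).
\]

Algorithm~\ref{alg:gmres} builds matrices $W$, $V$, $Q$ with orthonormal columns. In exact arithmetic,
\begin{equation}\label{eq:exact}
AQ_k=W_{k+1}H_k,\qquad M_LV_{k+1}=W_{k+1}S_{k+1},\qquad M_RQ_k=V_kS_R,
\end{equation}
where $H_k$ is upper Hessenberg and $S_{k+1}$ and $S_R$ are upper triangular.

The last two relations come from \emph{preimage steps}. The preimage step for a factor $T$ receives orthonormal vectors $w_1,w_2,\dots$ one at a time. Its $j$th call does the following.
\begin{enumerate}
\item Find $z_j\in\R^n$ and $d_j\in\R^j$ with $Tz_j=W_jd_j$, such that $Z_j=[z_1,\dots,z_j]$ is well conditioned. The vectors $d_1,\dots,d_j$ form an upper triangular matrix $D_j$.
\item Append $z_j$ to a Householder factorization $Z_j=Q_jR_j$, and output $q_j$.
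\item Obtain column $j$ of $S=D_jR_j^{-1}$ by substitution, so that $TQ_j=W_jS$.
\end{enumerate}
Parts 2 and 3 use precision $u$. For a product $T_1T_2\cdots$, the output for $T_1$ is the input for $T_2$, and so on, and the matrices $S$ are multiplied in the same order. A permutation is inverted directly. The matrix $S_R$ is never needed in the computation.

Part 1 is carried out by Algorithm~\ref{alg:append}, in the precision $u_T\in\{u_L,u_R\}$ assigned to $T$. We may assume that $T$ is upper triangular, by reversing the indices if necessary. We also scale $T$ by a power of the radix so that $\|T\|_F\le1$ and $\|T\|_F^{-1}=O(1)$, and undo the scaling in $S$. The algorithm constructs an orthonormal basis of the null space of $[T,-W_j]$. It stores this basis as $nj$ rotations $(c_{il},s_{il})$. For an interval $I$ of row indices and $y\in\R^j$, the vector $\Lambda_Iy$ is defined as follows. Start with $z=0\in\R^{I}$. For $i\in I$ in increasing order, and for each $i$ for $l=j,j-1,\dots,1$, perform
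\begin{equation}\label{eq:rot}
(z_i,y_l)\leftarrow(c_{il}z_i+s_{il}y_l,\ -s_{il}z_i+c_{il}y_l).
\end{equation}
The final pair $(z;y)$ is $\Lambda_Iy$.

\begin{algorithm}[t]
\caption{Part 1 of the $j$th preimage step for an upper triangular $T$}\label{alg:append}
\textbf{Input:} $w_j$ and the data stored by earlier calls; initially $\rho_i=T(i,i)$\\
\textbf{Output:} $z_j$, $d_j$
\begin{algorithmic}
\State \textsc{Append}$(\{1,\dots,n\},w_j)$; \ $(z_j;d_j)=\Lambda_{\{1,\dots,n\}}e_j$
\Procedure{Append}{$I,p$}
\State Store $p$ as column $j$ of $B_I$
\If{$I=\{i\}$}
\State $\rho=(\rho_i^2+p^2)^{1/2}$; \ $c_{ij}=\rho_i/\rho$; \ $s_{ij}=p/\rho$; \ $\rho_i=\rho$
\Else
\State Split $I$ into a first half $I_1$ and a second half $I_2$
\State \textsc{Append}$(I_2,p(I_2))$
\State $(z;d)=\Lambda_{I_2}e_j$
\State \textsc{Append}$(I_1,\ B_I(I_1,1{:}j)\,d-T(I_1,I_2)\,z)$
\EndIf
\EndProcedure
\end{algorithmic}
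\end{algorithm}

Every off-diagonal entry of $T$ lies in exactly one block $T(I_1,I_2)$, and the other work for an interval $I$ is $O(|I|j)$. Step $k$ of Algorithm~\ref{alg:gmres} therefore costs one product with $A$, one multiplication and addition per off-diagonal nonzero of the factors, and $O(nk\log(2n))$ further operations. The extra storage is $O(nk\log(2n))$. Apart from the logarithm, these are the orders of cost of ordinary preconditioned GMRES.

Our main result is the following. Its proof is in Appendix~\ref{app:main}.

\begin{theorem}\label{th:main}
Let $k\le n$ and $\phi\max\{u_A,u_L,u_R\}\le c_0$. If Algorithm~\ref{alg:gmres} has not stopped earlier, it completes step $k$ without division by zero, and $\bar x_k$ is exactly the $k$th GMRES iterate for
\[
(A+\Delta A,\ M_L+\Delta M_L,\ M_R+\Delta M_R,\ b+\Delta b).
\]
Here the perturbed preconditioners are nonsingular, and
\begin{equation}\label{eq:main}
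\begin{aligned}
\|\Delta A\|&\le C\phi u_A\|A\|_F,&\qquad \|\Delta M_L\|&\le C\phi u_L\|M_L\|_*,\\
\|\Delta b\|&\le C\phi u\|b\|,&\|\Delta M_R\|&\le C\phi u_R\|M_R\|_*.
\end{aligned}
\end{equation}
If step $k$ is terminal, then $(A+\Delta A)\bar x_k=b+\Delta b$.
\end{theorem}

The perturbations may depend on $k$. Each precision appears only in the perturbation of its own matrix, with the following consequence for the original system.

\begin{corollary}\label{cor:berr}
Under the assumptions of Theorem~\ref{th:main},
\[
\berr(\bar x_k)=\frac{\|\bar\beta e_1-\bar H_k\bar y_k\|}{\|A\|_F\|\bar x_k\|+\|b\|}+O(\phi u_A).
\]
At a terminal step, in particular at step $n$, we have $\berr(\bar x_k)=O(\phi u_A)$.
\end{corollary}

\subsection{General preconditioners}

Suppose now that a nonsingular factor $T$ is not triangular and is available only through a solver. We assume that for each $p$ the solver returns $z$ with
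\begin{equation}\label{eq:solver}
(T+\Delta)z=p,\qquad\|\Delta\|\le\varepsilon\|T\|,
\end{equation}
where $u\le\varepsilon<1$ and $\Delta$ may depend on $p$. Part 1 of the $j$th preimage step can then be done as follows, in precision $u$. Start with $d=e_j$ and repeat
\begin{equation}\label{eq:loop}
\begin{aligned}
&z=\operatorname{solve}(W_jd),\qquad g=Q_{j-1}^Tz;\\
&\text{if }\|g\|\le\|z\|/(8j),\text{ return }z_j=z/\|z\|\text{ and }d_j=d/\|z\|;\\
&\text{otherwise set }d(1{:}j-1)\leftarrow d(1{:}j-1)-Sg.
\end{aligned}
\end{equation}
This loop needs no products with $T$ and no extra precision.

\begin{theorem}\label{th:solver}
Consider $k$ calls of the preimage step based on \eqref{eq:loop}. Let $\zeta=C\phi\varepsilon\kappa(T)$, and assume that $\zeta\le1/(96k)$. Then each call uses at most
\[
1+\left\lceil\frac{\log(128k\kappa(T))}{\log(1/\zeta)}\right\rceil
\]
solves. Theorem~\ref{th:main} remains valid with such factors in place of triangular ones, provided that $\varepsilon$ is at most the corresponding $u_L$ or $u_R$. For a factor of $M_L$, the number of calls is $k+1$.
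\end{theorem}

Up to polynomial factors in $n$ and $k$, two solves per step suffice when $\kappa(T)\lesssim\varepsilon^{-1/2}$. The proof is in Appendix~\ref{app:solver}.

A restriction on $\varepsilon\kappa(T)$ is necessary for any preimage step that sees $T$ only through \eqref{eq:solver}. Let $T=\diag(\varepsilon/2,P)$, where $P$ is either of the two $2\times2$ permutation matrices, so that $\varepsilon\kappa(T)=2$. For $p\ne0$, every $z=\lambda e_1$ with $\lambda\ge2\|p\|/\varepsilon$ satisfies $\|Tz-p\|\le\varepsilon\|z\|$. It is therefore an admissible answer for both matrices, and on the input $W=[e_1,e_2]$ the step must produce the same $\bar Q$ for both. If in both cases $\|T\bar Q-WS\|\le\delta$ for some $S$, then rows 2 and 3 of $\bar Q$ have norm at most $\delta$. Hence $\sigma_{\min}(\bar Q)\le\sqrt2\,\delta$, and $\delta$ cannot be small if $\bar Q$ is nearly orthonormal. Theorem~\ref{th:main} avoids this obstruction by using the entries of $T$.

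\subsection{Comparison with earlier bounds}

For FGMRES with $x_0=0$, the bound of \cite{CD24} on the preconditioned residual contains the term
\[
(u+u_A\psi_A+u_L\psi_L)\,\|M_L^{-1}A\|\,\|\bar Z_k\|\,\|M_R\bar x_k\|.
\]
Here $\bar Z_k$ is the FGMRES basis, and $\psi_A$ and $\psi_L$ measure the amplification of errors by the left preconditioner. The bound assumes a condition linking $u_R$ to $M_R$. Passing to the original system costs a further factor $\min\{\kappa(M_L),\kappa(M_L^{-1}A)\}$. None of these quantities occurs in Corollary~\ref{cor:berr}. In addition, Theorem~\ref{th:main} describes all the iterates, not only the attainable accuracy. Any exact arithmetic convergence bound that holds throughout the neighborhood \eqref{eq:main} applies to the computed iterates.

The analysis also covers the shift-and-invert Arnoldi process. Take $M_R=I$, and let $M_L$ be a factored shifted matrix. Section~\ref{sec:pert} shows that the computed $\bar S$ and $\bar H$ satisfy
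\begin{equation}\label{eq:si}
(M_L+\Delta M_L)^{-1}(A+\Delta A)V_k=V_{k+1}\bar S_{k+1}^{-1}\bar H_k
\end{equation}
at a nonterminal step, with $V_{k+1}$ exactly orthonormal and perturbations bounded as in \eqref{eq:main}. This holds however close the shift is to an eigenvalue. For the usual process, the backward error bound of Schr\"oder and Taslaman \cite{ST16} involves the condition number of the Hessenberg matrix.

\subsection{Choice of the precisions}

\begin{itemize}
\item $u_A$. For a backward error of order $u$, it is enough to take $u_A=u$, whatever the preconditioners are.
\item $u_L$ and $u_R$. These can affect the speed of convergence, but not the attainable backward error. This differs from FGMRES, for which the analysis and experiments in \cite{CD24} show that $u_L$ generally limits the accuracy. A natural choice is the precision in which the factors were computed.
\item The splitting. Moving a factor between $M_L$ and $M_R$ changes the norm that is minimized. It does not change the bound on the attainable backward error.
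\end{itemize}
The perturbations in \eqref{eq:main} are normwise, so badly scaled problems should be equilibrated first.

\section{Example: low precision LU factors}\label{sec:lu}

Let $M_L=I$ and $M_R=M$, where $M$ approximates $A$. In this section the singular values of $A$ are listed in \emph{increasing} order, $\sigma_1\le\dots\le\sigma_n$. For a sufficiently large constant $C\ge1$, put
\[
\delta=C\phi u_A\|A\|_F,\qquad \eta=\|A-M\|+\delta+C\phi u_R\|M\|_*.
\]
The main example is a pivoted LU factorization computed in precision $u_R\ge u_A$, with nonzero pivots. Then $\|A-M\|=O(nu_R)\|\bar L\|_F\|\bar U\|_F$ \cite[Theorem~9.3]{Hig02}, and so
\[
\eta=O(\phi u_R)\|\bar L\|_F\|\bar U\|_F.
\]
Up to a polynomial factor, applying the factors in low precision thus adds no more to $\eta$ than the error bound for computing them. The argument below is a determinant estimate of the kind used by Moret \cite{Mor97} in exact arithmetic.

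\begin{theorem}\label{th:rate}
Under the assumptions of Theorem~\ref{th:main}, at least one of the following holds.
\begin{enumerate}
\item[(a)] The computed iterate satisfies
\begin{equation}\label{eq:rate}
\berr(\bar x_k)\le3\prod_{j=1}^k\frac{2\eta}{\max\{\sigma_j,\delta\}}+O(\phi u_A).
\end{equation}
\item[(b)] We have $\sigma_1<2\delta$, and a unit right singular vector $y$ for the smallest singular value of $\bar H_k$ satisfies $\|A\bar Q_ky\|=O(\delta)$.
\end{enumerate}
\end{theorem}

In case (b) the method has found an approximate null vector of $A$. Every sufficiently large multiple of it has backward error $O(\phi u_A)$.

\begin{proof}
A terminal step satisfies (a), so assume that step $k$ is not terminal. Let tildes denote the perturbed data of Theorem~\ref{th:main}, and put $\tilde M=\tilde M_L\tilde M_R$. Then $\|\tilde A-A\|\le\delta$ and $\|\tilde A-\tilde M\|\le\eta$. Also $\kappa(\tilde M_L)\le2$, because $\tilde M_L=I+O(\phi u)$.

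Let $X=[\xi_1,\dots,\xi_k]$ be the orthonormal factor in an exact QR factorization of the matrix $Q'$ in \eqref{eq:perturbed}. By those relations, $\tilde b=\bar\beta w_1$ and $\tilde AX=WH$ with $H$ upper Hessenberg. Moreover $\tilde M\xi_j\in\spn\{w_1,\dots,w_j\}$. Therefore
\[
|h_{j+1,j}|=|w_{j+1}^T(\tilde A-\tilde M)\xi_j|\le\eta.
\]
The matrix $[\bar\beta e_1,H]$ is triangular. The modulus of its determinant is also the distance from $\bar\beta e_1$ to $\range(H)$, multiplied by $\det(H^TH)^{1/2}$. Hence
\begin{equation}\label{eq:volume}
\min_{x\in\range(X)}\|\tilde b-\tilde Ax\|\le\frac{|\bar\beta|\,\eta^k}{\det(H^TH)^{1/2}}.
\end{equation}

Suppose first that $\sigma_{\min}(H)\ge\delta$. By the Courant--Fischer theorem, the $j$th smallest singular value of $H$ is at least
\[
\max\{\sigma_j-\delta,\delta\}\ge\tfrac12\max\{\sigma_j,\delta\}.
\]
Since $\kappa(\tilde M_L)\le2$, the residual $\|\tilde b-\tilde A\bar x_k\|$ is at most twice the minimum in \eqref{eq:volume}. Using $|\bar\beta|\le\frac32\|b\|$ and \eqref{eq:main}, we obtain (a).

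If instead $\sigma_{\min}(H)<\delta$, then $\sigma_1<2\delta$. The matrix $\tilde H$ in \eqref{eq:perturbed} satisfies $\sigma_{\min}(\tilde H)\le\|Q'\|\delta\le2\delta$, and $\|\tilde H-\bar H_k\|=O(\delta)$. Thus $\sigma_{\min}(\bar H_k)=O(\delta)$, and \eqref{eq:three} gives (b).
\end{proof}

\begin{corollary}\label{cor:count}
Let $u_A=u$, $0<\theta<1$, and
\[
k=s+\left\lceil(s+1)\frac{\log(1/u)}{\log(1/\theta)}\right\rceil\le n.
\]
Assume the hypotheses of Theorem~\ref{th:main} for this $k$, and suppose that at most $s$ singular values of $A$ are smaller than $2\eta/\theta$. Then within $k$ steps Algorithm~\ref{alg:gmres} gives either an iterate with backward error $O(\phi u)$ or an approximate null vector as in case (b).
\end{corollary}

\begin{proof}
The factors in \eqref{eq:rate} with $j>s$ are at most $\theta$. Since $2\eta\le\sigma_{s+1}\le\|A\|$, the others are at most $\|A\|/\delta\le1/u$. The product is therefore at most $u^{-s}\theta^{k-s}\le u$.
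\end{proof}

For example, $\theta=u^{1/4}$ gives $k=5s+4$. The bound depends on how many singular values the factorization fails to resolve, and not on $\kappa(A)$. In particular it allows $u_R\kappa(A)\gg1$. By contrast, the guarantees of \cite{ABHLMV24} require $\kappa(A)$ times the unit roundoff used to apply the factors to be small. The dependence on $s$ agrees with the experiments in \cite{MHC26}, where GMRES-based refinement succeeds when the factorization leaves few outlying eigenvalues.

The product in \eqref{eq:rate} is the right quantity for the residual, up to a constant factor in $\eta$, even in exact arithmetic.

\begin{proposition}\label{prop:sharp}
Let $0<\sigma_1\le\dots\le\sigma_n$, $\eta>0$, and $k<n$. There are a matrix $A$ with these singular values, a nonsingular bidiagonal $M$ with $\|A-M\|=\eta$, and $b\ne0$ such that
\[
\min_{x\in\K_k}\|b-Ax\|\ge2^{-k}\min\Big\{1,\prod_{j=1}^k\frac{\eta}{\sigma_j}\Big\}\|b\|.
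\]
\end{proposition}

\begin{proof}
Take $A=\diag(\sigma_k,\dots,\sigma_1,\sigma_{k+1},\dots,\sigma_n)$ and $M=A-\eta\sum_{j\le k}e_{j+1}e_j^T$. Then $MA^{-1}=I-N$, where $Ne_j=\omega_je_{j+1}$ and $\omega_j=\eta/\sigma_{k+1-j}$ for $j\le k$. With $b=(I-N)^ke_1$,
\[
A\K_k=\spn\{(I-N)^ie_1:0\le i<k\}=\spn\{e_1,\dots,e_k\}.
\]
The minimal residual is therefore $|b_{k+1}|=\omega_1\cdots\omega_k$. The $\omega_j$ are nondecreasing, so every partial product $\omega_1\cdots\omega_i$ is at most $\max\{1,\omega_1\cdots\omega_k\}$. The binomial expansion gives $\|b\|\le2^k\max\{1,\omega_1\cdots\omega_k\}$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Preconditioned GMRES can be implemented so that its rounding errors are equivalent to small perturbations of $A$, $M_L$, $M_R$, and $b$. With triangular factors this needs no conditioning assumption, and it adds a logarithmic factor to the order of the orthogonalization cost. Both preconditioners can then be applied in low precision without limiting the backward error. For low precision LU factors, we also obtain an a priori iteration count.

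The results concern Algorithm~\ref{alg:gmres}, not the usual implementations of GMRES or FGMRES. The factor $\phi$ is a worst-case bound that we have not optimized, and the hypothesis on it is restrictive in half precision. We have not treated the smaller forward errors obtainable with extra precise residuals. We report no experiments, and the practical speed of Algorithm~\ref{alg:append} remains to be determined.

\appendix

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

We use the standard error bounds for inner products and substitution \cite[Chapters~3 and~8]{Hig02}, together with two facts about orthogonal transformations.

\medskip\noindent\textbf{(H)} \cite[Lemma~19.3 and Theorem~19.4]{Hig02} Householder QR of $X\in\R^{n\times k}$ in precision $u$ computes $\bar Q$ and $\bar R$ such that, for some $Q$ with orthonormal columns,
\[
X+\Delta X=Q\bar R,\qquad\|\Delta Xe_j\|=O(nku)\|Xe_j\|,\qquad\|\bar Q-Q\|_F=O(nk^{3/2}u).
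\]
No rank condition is needed, and the columns can be supplied one at a time. If $k=n+1$, the last column is only transformed and $Q$ is square. When the last bound holds, we say that $\bar Q$ is \emph{close to} $Q$.

\medskip\noindent\textbf{(G)} \cite[Lemmas~19.7--19.9]{Hig02} Associate with each computed Givens rotation the exact rotation determined by the two computed numbers from which it was formed. The computed cosine and sine have relative errors $O(u)$. Applying $r$ successive groups of disjoint rotations to $x$ gives the exact result for $x+\Delta x$, where $\|\Delta x\|=O(ru)\|x\|$.

\medskip
Throughout, $c_0$ is taken small enough that terms such as $O(\phi u_T)$ are below any fixed constant we require. Replacing $k$ by $k+1$ changes $\phi$ by a factor of at most 4.

\subsection{The preimage step}

\begin{lemma}\label{lem:preimage}
Let the input $\bar W\in\R^{n\times k}$ of the preimage step for a nonsingular triangular $T$ be close to an orthonormal $W$, and let $\phi u_T$ be sufficiently small. Then the output $\bar Q$ is close to an orthonormal $Q$, the matrix $\bar S$ is nonsingular and upper triangular, and
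\begin{equation}\label{eq:preimage}
\|TQ-W\bar S\|_F=O(\phi u_T)\|T\|_F.
\end{equation}
\end{lemma}

We prove this in two stages, with $T$ scaled as in Section~\ref{sec:analysis}. Stage 1 shows that
\begin{equation}\label{eq:ZD}
\begin{gathered}
\bar D\text{ is nonsingular and upper triangular},\\
\sigma_{\min}(\bar Z)\ge\tfrac14,\qquad\|\bar Z\|\le2,\qquad\|T\bar Z-W\bar D\|_F=O(\phi u_T).
\end{gathered}
\end{equation}

\subsubsection{Stage 1: The rotations}

Rounding $T$ to precision $u_T$ changes it by at most $u_T$ in the Frobenius norm. This does not affect \eqref{eq:ZD}, so we let $T$ denote the rounded matrix. Let $B_I\in\R^{|I|\times k}$ be the computed inputs stored for the interval $I$.

Define $\Lambda_I=[Z_I;D_I]$ by \eqref{eq:rot} with $j=k$, using the \emph{exact} rotations from (G). This matrix has orthonormal columns. Its $j$th column involves only the rotations with $l\le j$, so it is the column approximated in the $j$th call. The matrix $D_I$ is upper triangular, with $j$th diagonal entry $\prod_{i\in I}c_{ij}$. This entry is nonzero because $T(i,i)\ne0$. The computed $\bar D$ is nonsingular and upper triangular for the same reason. The order of the rotations gives
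\begin{equation}\label{eq:compose}
Z_I=\begin{bmatrix}Z_{I_1}\\Z_{I_2}D_{I_1}\end{bmatrix},\qquad D_I=D_{I_2}D_{I_1}.
\end{equation}

Group the rotations in \eqref{eq:rot} by the value of $i-l$. The rotations in a group are disjoint, and taking the groups in increasing order preserves the order of any two rotations that share a coordinate. There are at most $2n$ groups. By (G), every column of $\Lambda_I$ is therefore computed with error $O(nu_T)$.

For $i\in I$, define
\[
E_I=T(I,I)Z_I-B_ID_I,\qquad\mu_i(I)=\big\|[T(i,I),\,B_I(i,:)]\big\|.
\]
If $I=\{i\}$, the rotations are those that reduce the row $[T(i,i),-B_I]$ to a multiple of $e_1^T$. The row $E_I$ consists of the last $k$ entries of the exactly rotated row, so $\|E_I\|=O(ku_T)\mu_i(I)$ by (G).

For a larger interval, $B_{I_2}=B_I(I_2,:)$, and we can write
\[
B_{I_1}=B_I(I_1,:)D_{I_2}-T(I_1,I_2)Z_{I_2}+F_I.
\]
Each entry in row $i$ of $B_{I_1}$ is an inner product of length at most $2n$ with a computed column of $\Lambda_{I_2}$. Each entry in row $i$ of $F_I$ is therefore $O(nu_T)\mu_i(I)$. Choose $\epsilon=O(n\sqrt k\,u_T)$ so that $\|F_I(i,:)\|\le\epsilon\mu_i(I)$ for all larger intervals and $\|E_I\|\le\epsilon\mu_i(I)$ for all singletons. Since $\Lambda_{I_2}$ has orthonormal columns and $T(I_2,I_1)=0$,
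\[
\mu_i(I_1)\le(1+\epsilon)\mu_i(I)\quad(i\in I_1),\qquad\mu_i(I_2)=\mu_i(I)\quad(i\in I_2).
\]
Substituting \eqref{eq:compose} in the definition of $E_I$ gives
\[
E_I=\begin{bmatrix}E_{I_1}+F_ID_{I_1}\\E_{I_2}D_{I_1}\end{bmatrix}.
\]
As $\|D_{I_1}\|\le1$, induction on $m=\lceil\log_2|I|\rceil$ yields
\[
\|E_I(i,:)\|\le\big((1+\epsilon)^{m+1}-1\big)\mu_i(I).
\]

Now take $I=\{1,\dots,n\}$ and drop the subscript. The matrix $B$ is $\bar W$ rounded to precision $u_T$. Hence $\sum_i\mu_i^2=O(k)$ and $\|B-W\|_F=O(\phi u_T)$. It follows that $\|E\|_F=O(nk\log_2(2n)u_T)$ and
\[
\|TZ-WD\|_F=O(\phi u_T)\le\tfrac14.
\]
For a unit vector $y$ we then have $\|Dy\|\le\|Zy\|+\frac14$, while $\|Zy\|^2+\|Dy\|^2=1$. Therefore $\frac12\le\|Zy\|\le1$. The computed $[\bar Z;\bar D]$ differs from $[Z;D]$ by $O(n\sqrt k\,u_T)$ in the Frobenius norm, and \eqref{eq:ZD} follows.

\subsubsection{Stage 2: Orthogonalization}\label{sec:orth}

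This stage uses only \eqref{eq:ZD} and $\|T\|\le1$. By (H), $\bar Z+\Delta Z=Q\bar R$, where $\|\Delta Z\|_F=O(\phi u)$ and $\bar Q$ is close to $Q$. Thus $\|\bar R\|\le3$ and $\|\bar R^{-1}\|\le5$. Also $\|\bar D\|_F=O(\sqrt k)$.

Substitution gives $\bar S\bar R=\bar D+\Delta D$ with $|\Delta D|\le O(ku)|\bar S||\bar R|$. Hence $\|\Delta D\|_F=O(k^{3/2}u)\|\bar S\|_F$. Multiplying by $\bar R^{-1}$ shows that $\|\bar S\|_F=O(\sqrt k)$, and so $\|\Delta D\|_F=O(k^2u)$. Now
\[
TQ-W\bar S=(T\bar Z-W\bar D+T\Delta Z-W\Delta D)\bar R^{-1},
\]
which is $O(\phi u_T)$ in the Frobenius norm. The diagonal entries of $\bar S$ are rounded quotients of those of $\bar D$ and $\bar R$, so they are nonzero. This proves Lemma~\ref{lem:preimage}.

\subsection{The GMRES iterates}

We omit subscripts that indicate size. The matrices $W$ and $V$ have $k+1$ columns, except at a terminal step, where they have $k$ columns and $\bar H$ is square.

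\subsubsection{Stage 3: The three relations}

Apply (H) to $[b,\fl(A\bar q_1),\dots,\fl(A\bar q_k)]$. This gives an orthonormal $W$ to which $\bar W$ is close, and
\[
\tilde b:=\bar\beta w_1=b+\Delta b,\qquad\|\Delta b\|=O(\phi u)\|b\|.
\]
The output of each preimage step is a valid input for the next. Thus Lemma~\ref{lem:preimage} applies to all factors in turn, and $\bar V$ and $\bar Q$ are close to orthonormal matrices $V$ and $Q$.

For a factor $T_i$, write \eqref{eq:preimage} as $T_iQ^{(i)}=Q^{(i-1)}\bar S^{(i)}+F_i$. Then $\|\bar S^{(i)}\|_F\le2\|T_i\|_F$, and
\[
T_1T_2Q^{(2)}=Q^{(0)}\bar S^{(1)}\bar S^{(2)}+F_1\bar S^{(2)}+T_1F_2.
\]
Longer products are handled in the same way. Forming the product $\bar S$ for $M_L$ in floating point adds an error $O(ku)\|M_L\|_*$. Finally, $\|\fl(A\bar q_j)-A\bar q_j\|=O(nu_A)\|A\|_F$. We obtain
\begin{equation}\label{eq:three}
\begin{aligned}
\|AQ-W\bar H\|_F&=O(\phi u_A)\|A\|_F,\\
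\|M_LV-W\bar S\|&=O(\phi u_L)\|M_L\|_*,\\
\|M_RQ-V_kS_R\|&=O(\phi u_R)\|M_R\|_*.
\end{aligned}
\end{equation}
Here $S_R$ is the exact product of the computed triangular matrices for $M_R$. Both $\bar S$ and $S_R$ are nonsingular and upper triangular. The matrix $\bar H$ is upper Hessenberg and unreduced, that is, its subdiagonal entries are nonzero.

\subsubsection{Stage 4: The least squares problem}\label{sec:ls}

A general backward stable solver is not enough here. To preserve the Krylov structure, the perturbed matrices must remain Hessenberg and triangular, and the right-hand side must remain a multiple of $e_1$.

\begin{lemma}\label{lem:ls}
Let $H\in\R^{(k+1)\times k}$ be unreduced upper Hessenberg, and let $S\in\R^{(k+1)\times(k+1)}$ be nonsingular and upper triangular. If $k^2u$ is sufficiently small, then $O(k^2)$ operations suffice to compute
\[
\bar y=\arg\min_y\|\tilde S^{-1}(\beta e_1-\tilde Hy)\|
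\]
for some unreduced upper Hessenberg $\tilde H$ and nonsingular upper triangular $\tilde S$ with
\[
\|\tilde H-H\|=O(ku)\|H\|_F,\qquad\|\tilde S-S\|=O(ku)\|S\|_F.
\]
\end{lemma}

\begin{proof}
We first derive the method in exact arithmetic. Reduce $H$ to a triangular matrix $R$ by Givens rotations $(c_i,s_i)$. All $s_i$ and all $R_{ii}$ are nonzero. Put
\[
\nu_1=e_1,\qquad g_i=c_i\nu_i+s_ie_{i+1},\qquad\nu_{i+1}=-s_i\nu_i+c_ie_{i+1}.
\]
The vectors $g_1,\dots,g_{j-1},\nu_j$ form an orthonormal basis of $\spn\{e_1,\dots,e_j\}$. Applying the first $j-1$ rotations to column $j$ of $S$ gives its coordinates in this basis. Thus
\begin{equation}\label{eq:coords}
He_j=\sum_{i\le j}R_{ij}g_i,\qquad Se_j=\sum_{i<j}\Gamma_{ij}g_i+\tau_j\nu_j.
\end{equation}
Let $\pi_j=\prod_{i=j}^k(-s_i)$, with $\pi_{k+1}=1$. Then $\nu_{k+1}^T\nu_j=\pi_j$, and $g_i^T\nu_j=c_i\pi_j/\pi_i$ for $i\ge j$.

The residuals $r=\beta e_1-Hy$ are exactly the vectors with $\nu_{k+1}^Tr=\beta\pi_1$. Among them, $\|S^{-1}r\|$ is smallest for $r=\alpha St$, where
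\[
t=S^T\nu_{k+1},\qquad t_j=\tau_j\pi_j,\qquad\alpha=\beta\pi_1/\|t\|^2.
\]
Multiplying $Hy=\beta e_1-\alpha St$ by $g_i^T$ gives
\[
(Ry)_i=\frac{c_i}{\pi_i}\Big(\beta\pi_1-\alpha\sum_{j\le i}t_j^2\Big)-\alpha\sum_{j>i}\Gamma_{ij}t_j.
\]
Since $\beta\pi_1=\alpha\|t\|^2$, this is
\begin{equation}\label{eq:ls}
\sum_{j\ge i}R_{ij}y_j=\alpha\Big(f_i-\sum_{j>i}\Gamma_{ij}t_j\Big),\qquad f_i=\frac{c_i}{\pi_i}\sum_{j>i}t_j^2.
\end{equation}

The method evaluates these formulas and solves \eqref{eq:ls} by back substitution. Beforehand, it replaces each diagonal entry of $S$ of modulus less than $c_1ku\|S\|_F$ by that number. The absolute constant $c_1$ is fixed below. This changes $S$ by $O(ku)\|S\|_F$ in the 2-norm. No division by zero occurs, since $\tau_1=S_{11}\ne0$.

Now define $g_i$, $\nu_i$, and $\pi_i$ from the exact rotations of (G). Inserting the computed $\bar R$, $\bar\Gamma$, and $\bar\tau$ in \eqref{eq:coords} gives matrices whose columns differ from those of $H$ and the modified $S$ by relative amounts $O(ku)$. Define $t$, $\alpha$, and $f$ exactly from $\bar\tau$ and the exact rotations. Their evaluation involves only products, quotients, and sums of squares, so every computed component has relative error $O(ku)$.

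Consequently $\bar y$ satisfies row $i$ of \eqref{eq:ls}, with $\bar R$ and $\bar\Gamma$, after each term is multiplied by a factor $1+O(ku)$. Divide the row by the factor attached to $\alpha f_i$. Then $\bar y$ satisfies \eqref{eq:ls} exactly, with the same $t$, $\alpha$, and $f$, and with
\[
\tilde R_{ij}=\bar R_{ij}(1+O(ku)),\qquad\tilde\Gamma_{ij}=\bar\Gamma_{ij}(1+O(ku)).
\]

Define $\tilde H$ and $\tilde S$ by \eqref{eq:coords} from $\tilde R$, $\tilde\Gamma$, and $\bar\tau$. They have the required zero patterns and satisfy the stated bounds. Moreover $\tilde h_{j+1,j}=s_j\tilde R_{jj}\ne0$. Each column of $\tilde S$ differs from that of the modified $S$ by at most $c_2ku\|S\|_F$. Here $c_2$ does not depend on $c_1$, provided that $c_1k^{3/2}u\le1$. With $c_1=4c_2$, the diagonal of $\tilde S$ is nonzero. The exact derivation, applied to $\tilde H$ and $\tilde S$, now shows that $\bar y$ is their minimizer.
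\end{proof}

At a terminal step, we triangularize the square matrix $\bar H$ by $k-1$ rotations. If the last pivot is zero, we replace it by $u\|A\|_F$. The entries of the rotated right-hand side are products of $\bar\beta$, sines, and cosines, so they have relative errors $O(ku)$. As above, these errors and those of back substitution can be moved into the rows of the triangular matrix. Thus
\[
\tilde H\bar y=\bar\beta e_1,\qquad\|\tilde H-\bar H\|=O(ku)\|A\|_F,
\]
with $\tilde H$ nonsingular and unreduced upper Hessenberg. In this case we put $\tilde S=\bar S$.

\subsubsection{Stage 5: The perturbed problem}\label{sec:pert}

We have $\bar x_k=Q\bar y+\delta x$ with $\|\delta x\|=O(\phi u)\|\bar y\|$. Put $Q'=Q+\delta x\,\bar y^T/\|\bar y\|^2$, or $Q'=Q$ if $\bar y=0$. Then $\bar x_k=Q'\bar y$ and $\|Q'-Q\|=O(\phi u)$, so $\|Q'\|\le2$ and $\|Q'^\dagger\|\le2$. Define
\begin{align*}
\tilde A&=A+(W\tilde H-AQ')Q'^\dagger,\\
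\tilde M_L&=M_L+(W\tilde S-M_LV)V^T,\\
\tilde M_R&=M_R+(V_kS_R-M_RQ')Q'^\dagger.
\end{align*}
By \eqref{eq:three} and Stage 4, these matrices satisfy \eqref{eq:main}. By construction,
\begin{equation}\label{eq:perturbed}
\tilde b=\bar\beta w_1,\qquad\tilde AQ'=W\tilde H,\qquad\tilde M_LV=W\tilde S,\qquad\tilde M_RQ'=V_kS_R.
\end{equation}

We can make the preconditioners nonsingular without changing \eqref{eq:perturbed}. Complete $V$ and $W$ to orthogonal matrices with $V_\perp$ and $W_\perp$. In these bases, $\tilde M_L+\lambda W_\perp V_\perp^T$ is block triangular, with diagonal blocks $\tilde S$ and $W_\perp^T\tilde M_LV_\perp+\lambda I$. It is nonsingular for all sufficiently small $\lambda\ne0$. The same argument applies to $\tilde M_R$, using $\range(Q')$ and $\range(V_k)$.

It follows from \eqref{eq:perturbed} that $\tilde M_L^{-1}\tilde b$ is a nonzero multiple of $v_1$, and that
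\[
\tilde M_L^{-1}\tilde A\tilde M_R^{-1}V_k=V\big(\tilde S^{-1}\tilde HS_R^{-1}\big).
\]
The matrix in parentheses is unreduced upper Hessenberg. Hence $V_k$ spans the $k$th Krylov space of $\tilde M_L^{-1}\tilde A\tilde M_R^{-1}$ and $\tilde M_L^{-1}\tilde b$. Multiplying by $\tilde M_R^{-1}$ shows that $\range(Q')$ is the space \eqref{eq:krylov} for the perturbed data. For every $y$,
\[
\|\tilde M_L^{-1}(\tilde b-\tilde AQ'y)\|=\|\tilde S^{-1}(\bar\beta e_1-\tilde Hy)\|.
\]
The matrix $\tilde H$ has full column rank, so by Stage 4 the unique minimizer is $\bar y$. At a terminal step the minimum is zero. This proves Theorem~\ref{th:main}.

Corollary~\ref{cor:berr} follows from the identity $\|\tilde b-\tilde A\bar x_k\|=\|\bar\beta e_1-\tilde H\bar y\|$, the bounds on $\Delta A$, $\Delta b$, and $\tilde H-\bar H$, and $\|\bar y\|\le2\|\bar x_k\|$. To obtain \eqref{eq:si}, note that $Q=V_k$ when $M_R=I$, and repeat the construction of $\tilde A$ and $\tilde M_L$ with $Q$, $\bar H$, $\bar S$ in place of $Q'$, $\tilde H$, $\tilde S$.

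\section{Proof of Theorem~\ref{th:solver}}\label{app:solver}

Stages 3--5 use the factors only through the conclusion of Lemma~\ref{lem:preimage}. By Section~\ref{sec:orth}, it therefore suffices to prove \eqref{eq:ZD} with $u_T=\varepsilon$ and to bound the number of solves. The loop \eqref{eq:loop} is invariant under scaling, so for the analysis we take $\|T\|=1$. Write $\kappa=\kappa(T)$.

\subsection{The accepted vectors}

In every pass, the input to the solver is $W_jd+O(nk^{3/2}u)\|d\|$. Hence
\[
Tz=W_jd+e,\qquad\|e\|\le\varepsilon\|z\|+O(nk^{3/2}u)\|d\|.
\]
As $\|d\|=\|W_jd\|\le\|z\|+\|e\|$, we get $\|d\|\le2\|z\|$ and $\|e\|=O(nk^{3/2}\varepsilon)\|z\|$. Thus the accepted columns satisfy $\|T\bar Z-W\bar D\|_F=O(\phi\varepsilon)$. This bound does not involve the errors in the earlier matrices $\bar S$, so those errors do not compound. The last entry of $d$ stays equal to 1, so $\bar D$ is nonsingular.

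Each accepted vector has $\|\bar z_j\|=1+O(nu)$ and $\|Q_{j-1}^T\bar z_j\|\le1/(8j)+O(nk^{3/2}u)$. By (H), the columns of $\bar R$ have norm $1+O(\phi u)$, and its strictly upper triangular part has Frobenius norm at most
\[
\tfrac18\Big(\sum_{j\ge2}j^{-2}\Big)^{1/2}+O(\phi u)\le\tfrac18.
\]
The singular values of $\bar R$ and $\bar Z$ therefore lie in $[\frac12,2]$. This proves \eqref{eq:ZD} for any number of completed calls up to $k$.

\subsection{The number of solves}

The first call needs one solve. For the $j$th call with $j>1$, put
\[
Q=Q_{j-1},\qquad F=TQ-W_{j-1}\bar S,\qquad\tilde T=T-FQ^T.
\]
By the preceding subsection and Section~\ref{sec:orth}, $\|F\|=O(\phi\varepsilon)$. Hence
\[
\tilde TQ=W_{j-1}\bar S,\qquad\|\tilde T\|\le2,\qquad\|\tilde T^{-1}\|\le2\kappa,\qquad\|\bar S^{-1}\|\le2\kappa.
\]

For the current $d$, write
\[
z_*=\tilde T^{-1}W_jd=Qa+z_\perp,\qquad Q^Tz_\perp=0.
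\]
Only the first $j-1$ entries of $d$ ever change, and $\tilde T^{-1}W_{j-1}=Q\bar S^{-1}$. Thus $z_\perp$ is the same in every pass. Moreover $w_j^T\tilde Tz_\perp=1$, so $\|z_\perp\|\ge\frac12$.

From $\tilde Tz=W_jd+e-FQ^Tz$ we obtain $\|z-z_*\|=O(\phi\varepsilon\kappa)\|z_*\|$. The computed $g$ therefore satisfies $\|g-a\|=O(\phi\varepsilon\kappa)\|z_*\|$. The update of $d$ has a rounding error $h\in\R^{j-1}$ with $\|h\|=O(k^{3/2}u)\|z_*\|$, and it replaces $a$ by $a'=a-g+\bar S^{-1}h$. For a sufficiently large constant in $\zeta$, we conclude that
\[
\max\{\|z-z_*\|,\ \|g-a\|,\ \|a'\|\}\le\zeta\|z_*\|\le\zeta(\|a\|+\|z_\perp\|).
\]

Initially $\|a\|\le2\kappa\le4\kappa\|z_\perp\|$. After $m$ updates, $\|a\|\le(4\kappa\zeta^m+2\zeta)\|z_\perp\|$, and so
\[
\|g\|\le(4\kappa\zeta^m+3\zeta)\|z_*\|.
\]
Once $\zeta^m\le1/(128k\kappa)$, the right-hand side is at most $\|z_*\|/(16k)$. Since $\|z\|\ge(1-\zeta)\|z_*\|$, the test in \eqref{eq:loop} is then passed, with room for the rounding errors in the two norms. This takes $m+1$ solves, which proves the theorem.

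\end{document}
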